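# A short proof of the field size lower bound for MDS(3) codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brakensiek, Dhar and Gopi proved that an $[n,k]$ MDS(3) code over $\mathbb F_q$ requires $q\ge\binom{n-2}{k-1}-1$. Their proof relies on a characterization of generic subspace intersections. We prove $q\ge\binom{n-2}{k-1}+1$ in a few lines, directly from the definition. The characterization is replaced by the fact that distinct linear forms take distinct values at a vector of indeterminates. The same construction gives their list-decoding bounds directly, for every list size and without linearity.

## 1. Introduction

For a matrix $M$ with columns $m_1,\dots,m_n$ and a set $A\subseteq[n]$, let $M_A=\operatorname{span}\{m_i:i\in A\}$. Let $W$ be the *generic* $k\times n$ matrix. Its entries are independent indeterminates over $\mathbb F_q$, and spans of its columns are taken over the field of rational functions in these entries.

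Following Brakensiek, Gopi and Makam [3], a linear $[n,k]$ code over $\mathbb F_q$ with generator matrix $G$ is **MDS(3)** if

$$
\dim(G_{A_1}\cap G_{A_2}\cap G_{A_3})=\dim(W_{A_1}\cap W_{A_2}\cap W_{A_3})
\tag{1}
$$

for all $A_1,A_2,A_3\subseteq[n]$ of size at most $k$.

**Theorem 1.** *If an $[n,k]$ MDS(3) code over $\mathbb F_q$ exists, where $n\ge2$, then*

$$
q\ \ge\ \binom{n-2}{k-1}+1 .
$$

With $-1$ in place of $+1$, this is the main theorem of Brakensiek, Dhar and Gopi [2, Theorem 1.6]. It improved an earlier bound that was quadratic in $n$ [3].

### Previous proofs

The proof in [2] is the only one I know that gives the full bound for all $k$. It has three stages.

1. It quotes a characterization of higher order MDS codes [2, Theorem 2.1]. This rests on the formula
$$
\dim(W_{A_1}\cap\dots\cap W_{A_\ell})=\max_{P_1\sqcup\dots\sqcup P_s=[\ell]}\Big(\sum_{j=1}^s\Big|\bigcap_{i\in P_j}A_i\Big|-(s-1)k\Big)
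$$
for sets of size at most $k$, which is proved in [4] using a generalization of Hall's theorem. The inequality "$\ge$" is a dimension count, but the proof in [2] uses the other direction.
2. It specializes the characterization to three sets [2, Corollary 2.2] and applies it to the triples $(\{1,2\},A,B)$ with $|A|=|B|=k-1$.
3. It normalizes two columns, passes to orthogonal complements, expresses these by cofactors, and evaluates a $k\times k$ determinant. This produces distinct points on a projective line [2, Lemma 3.1].

Two later arguments are closely related.

- Alrabiah, Guruswami and Li [1, proof of Proposition 3.2] use averaging and the pigeonhole principle to show that $2q^2\ge\binom{n-2}{k-1}$ for MDS codes, linear or not, with optimal average-radius list decoding at list size two. This gives roughly the square root of the bound above. Applying it to definition (1) also requires the equivalence between higher order MDS codes and list decoding of the dual code [4].
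- Feneux, Neri and Santonastaso [5, Proposition 2.3] prove the case $k=3$ of Theorem 1, including the constant $+1$, by counting points on a secant of a plane arc. They derive the geometric criterion they need from the partition formula above.

### What is new

The contribution is a shorter proof that uses no quoted result. We keep the triples $(\{1,2\},A,B)$ of [2] and the idea of giving the sets $A$ distinct labels.

The new step is to define the label of $A$ as **the value of a linear form at a column that was not used to define the form**. For the generic matrix, that column is a vector of fresh variables, so the label is the form itself. Distinct sets therefore have distinct labels. This removes stages 1 and 2 and reduces stage 3 to one line.

The proof also gives the constant $+1$ for every $k$. Section 3 uses the same labels to reprove and strengthen the two list-decoding bounds of [2].

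## 2. Proof of Theorem 1

Assume $2\le k\le n-2$, since otherwise the binomial coefficient is at most $1$. Let $A$ and $B$ range over the $(k-1)$-subsets of $\{3,\dots,n\}$.

Let $M$ be either $G$ or $W$. Any $k$ columns of $M$ form a basis. This is clear for $W$, and it follows for $G$ from (1) with $A_1=A_2=A_3$. So for each $A$ there is a unique linear form $f_A$ with

$$
f_A(m_1)=1,\qquad f_A(m_i)=0\quad(i\in A).
\tag{2}
$$

Its kernel is $M_A$, which contains no column $m_i$ with $i\notin A$. Hence the forms $f_A$ are distinct, and the label $t_A(M):=f_A(m_2)$ is nonzero. Since $f_A(xm_1+ym_2)=x+t_A(M)\,y$, we have

$$
M_{\{1,2\}}\cap M_A\cap M_B=0\quad\Longleftrightarrow\quad t_A(M)\ne t_B(M).
\tag{3}
$$

Now take $M=W$. The equations (2) do not involve column 2, so the coefficients of every $f_A$ lie in the field generated over $\mathbb F_q$ by the entries of the other columns. The entries of $w_2$ are independent indeterminates over that field. Thus $t_A(W)=f_A(w_2)$ is just the form $f_A$ written in these variables, and the labels $t_A(W)$ are distinct.

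By (1) and (3), the labels $t_A(G)$ are distinct too. They are $\binom{n-2}{k-1}$ nonzero elements of $\mathbb F_q$. ∎

**Remark.** The bound is attained for $k=2$. Take one nonzero column from each of the $q+1$ one-dimensional subspaces of $\mathbb F_q^2$. In both $G$ and $W$, single columns span distinct lines and any two columns span the plane. So (1) holds, and $q=n-1=\binom{n-2}{1}+1$.

## 3. The list-decoding bounds

This section is not needed for Theorem 1.

A code $C\subseteq\Sigma^n$, not necessarily linear, is *MDS of dimension $k$* if restriction to any $k$ coordinates is a bijection $C\to\Sigma^k$. It is *$(\tau,L)$-list-decodable* if no word is within Hamming distance $\tau$ of $L+1$ distinct codewords. It is *$(\tau,L)$-average-radius list-decodable* if no word has average distance at most $\tau$ from $L+1$ distinct codewords. The radius below is that of the generalized Singleton bound [6, 7].

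**Theorem 2.** *Let $C$ be an MDS code of length $n$ and dimension $k$ over an alphabet of size $q\ge2$, where $1\le k<n$. Let $L\ge2$ and $\tau=L(n-k)/(L+1)$.*

*(a) If $C$ is $(\tau,L)$-average-radius list-decodable, then*

$$
(L-1)(q-1)\ge\binom{n-2}{k-1}.
$$

*(b) If $n-k=(L+1)r$ for an integer $r$ and $C$ is $(\tau,L)$-list-decodable, then*

$$
(L-1)(q-1)\ge\binom{k+r+L-2}{k-1}.
$$

*(c) If the hypotheses of (b) hold and $(L-1)(k-2)\le r$, then the bound in (a) holds.*

The proof combines known devices. Roth [6, proof of Theorem 4] uses minimum-weight codewords with first coordinate $1$, together with a received word assembled from blocks of them. Alrabiah, Guruswami and Li [1] apply the pigeonhole principle to the first two coordinates and use a similar received word. Prescribing the first coordinate, as in (2), leaves $q-1$ pigeonholes instead of $q^2$ and makes their averaging step unnecessary.

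*Proof.* Rename the symbols in each coordinate so that $\Sigma=\{0,1,\dots,q-1\}$ and the zero word lies in $C$. For each $(k-1)$-set $A\subseteq\{3,\dots,n\}$, let $c_A$ be the codeword that equals $1$ at coordinate 1 and $0$ on $A$.

A nonzero codeword has at most $k-1$ zeros, so the zero set of $c_A$ is exactly $A$. Hence the words $c_A$ are distinct, and their second coordinates are nonzero. The pigeonhole principle now gives the following.

> $(*)$ If $S\subseteq\{3,\dots,n\}$ and $\binom{|S|}{k-1}>(L-1)(q-1)$, then there are distinct nonzero codewords $c_1,\dots,c_L$ that begin with the same pair $(1,t)$ and each have exactly $k-1$ zeros, all in $S$.

In each part, suppose that the claimed bound fails.

(a) Apply $(*)$ with $S=\{3,\dots,n\}$, and let $y=(1,t,0,\dots,0)$. The distances from $y$ to $0,c_1,\dots,c_L$ sum to

$$
2+L(n-k-1)\le L(n-k)=(L+1)\tau,
$$

a contradiction.

(b) Here $r\ge1$ and $\tau=Lr$. Apply $(*)$ with any set $S$ of size $k+r+L-2=n-2-L(r-1)$. Split $\{3,\dots,n\}\setminus S$ into blocks $I_1,\dots,I_L$ of size $r-1$. Let $y$ begin with $(1,t)$, agree with $c_j$ on $I_j$ for each $j$, and be zero on $S$.

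The distance from $y$ to $0$ is at most $2+L(r-1)\le\tau$. Also, $y$ agrees with each $c_j$ in at least

$$
2+(r-1)+(k-1)=n-\tau
$$

coordinates. So the $L+1$ codewords $0,c_1,\dots,c_L$ all lie within distance $\tau$ of $y$, a contradiction.

(c) Apply $(*)$ to the whole set $\{3,\dots,n\}$. The zeros of $c_1,\dots,c_L$ occupy at most $L(k-1)$ coordinates, and the extra hypothesis says that $L(k-1)\le k+r+L-2$. Choose $S\subseteq\{3,\dots,n\}$ of size $k+r+L-2$ containing these coordinates, and construct $y$ as in (b). ∎

For $L=2$, the three parts compare with [2] as follows.

- Part (a) gives $q\ge\binom{n-2}{k-1}+1$. This implies [2, Corollary 1.8] without passing to the dual code.
- Part (b) gives $q\ge\binom{(n+2k)/3}{k-1}+1$. This implies [2, Theorem 1.9] without the projection argument of [2, Lemma 3.3]. The degenerate case $k=n$ has to be excluded from that theorem as well, as the code $\mathbb F_2^n$ shows for $n\ge4$.
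- Part (c) raises the worst-case bound to $q\ge\binom{n-2}{k-1}+1$ whenever $4k\le n+6$. At any fixed rate in $(0,1/4]$, this improves [2, Theorem 1.9] by a factor exponential in $n$.

Theorem 2 concerns MDS codes at the exact radius $\tau$. The main theorem of [1] has a less precise bound, but it also covers non-MDS codes and radii near $\tau$.
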